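\documentclass{iopart}
\usepackage{iopams}

\begin{document}

\title[How does Casimir energy orbit?]
{How does Casimir energy orbit? Centripetal forces on vacuum energy at any speed.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centripetal force on a rotating Casimir apparatus has been calculated for parallel plates to lowest order in the speed. Here we obtain it to all orders, for a scalar field coupled with any strength to bodies of any shape, carried in a reflecting enclosure inside the light cylinder. The interaction energy is finite, and its series in the angular speed converges up to the light cylinder. For closely spaced plates we evaluate it in closed form. The force on the field alone depends on orientation already at lowest order, which corrects the earlier calculation. For a complete rigid apparatus we derive an exact force law. It shows that Casimir energy orbits like a relativistic point mass, whatever its shape, orientation and speed, up to terms quadratic in the size of the apparatus. Parallel plates show that orientation independence ends at that order.
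\end{abstract}

%-------------------------------------------
\section{Introduction}

Bringing two mirrors together lowers the energy of the vacuum~\cite{Casimir}. If this deficit is to count as mass, it must both weigh and resist acceleration. Neither property is obvious, because the vacuum carries stresses as large as its energy density, and because the energy of each mirror diverges.

Fall I~\cite{Fall1} and Fall II~\cite{Fall2} found that the Casimir energy of parallel plates has the weight of an ordinary mass, the divergent parts going into the masses of the plates. Fall IV~\cite{Fall4} confirmed this with an explicit regulator. In Fall III~\cite{Fall3}, Shajesh, Milton, Parashar and Wagner placed the plates on a circle of radius $r_0$ traversed with angular speed $\omega$. To lowest order in $\omega r_0$ they obtained the force $-\omega^2r_{\rm cm}E$ for every orientation, $E$ being the vacuum energy and $r_{\rm cm}$ the radius of its center of inertia. That calculation has been extended, at the same order, to $\kappa$-deformed spacetime~\cite{HSP}.

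The part played by stresses has been understood since von Laue~\cite{Laue}. It was worked out by Jaekel and Reynaud for the inertia of a one-dimensional cavity~\cite{JR}, and by Bimonte et al.\ for the weight of parallel plates~\cite{BCER}. Uniformly moving plates are treated in~\cite{GJC,CLZ}. Results exact in $\omega$ exist for a field on a ring with a cut~\cite{Chernodub,Schaden}, and for a disk or annulus centered on the axis~\cite{BP,BPTP}. We know of none for a three-dimensional apparatus in orbit.

We supply such a result here. We begin by expressing the forces as derivatives of one function, the vacuum energy in comoving coordinates, and we prove that this function is finite and analytic for bodies of any shape. We then evaluate it for closely spaced semi-transparent plates at all speeds. With the definition of force used in Fall III, the answer \eref{F-plates} depends on orientation, and we identify the term omitted there. Lastly we include the frame that holds the bodies apart. This gives the exact law \eref{F-exact}, and its consequence \eref{F-main},
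\[
F=-\frac{E\,\omega^2r_0}{\sqrt{1-\omega^2r_0^2}}\,\left[1+{\cal O}(\Omega^2\ell^2)\right],
\qquad \Omega=\frac{\omega}{1-\omega^2r_0^2},
\]
for an apparatus of small size $\ell$ whose center of inertia is at radius $r_0$. We set $\hbar=c=1$.

%-------------------------------------------
\section{Force in the comoving coordinates}

All the coordinate systems we need have a metric of the form
\begin{equation}
\fl
ds^2=-N^2dt^2+(d{\bf x}+{\bf v}\,dt)^2,\qquad
N=N_0+{\bf g}\cdot{\bf x},\qquad
{\bf v}={\bf U}+\boldsymbol{\Omega}\times{\bf x},
\label{metric}
\end{equation}
with ten constants $N_0,{\bf g},{\bf U},\boldsymbol{\Omega}$. The apparatus is at rest in these coordinates, and the massless scalar field has the action
\begin{equation}
W=\frac12\int dt\,d^3x\left[\frac1N(\partial_t\phi-{\bf v}\cdot\nabla\phi)^2-N(\nabla\phi)^2-NV\phi^2\right].
\end{equation}
The potential $V=V_a+V_b$ describes two bodies separated by a distance $a>0$. Each may be a bounded non-negative function, a non-negative delta function layer on a Lipschitz surface, or an infinite potential imposing Dirichlet conditions on a closed set. The bodies lie in a bounded region $D$, contained in the ball $|{\bf x}|\le\ell$, on whose wall $\phi=0$. We require
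\begin{equation}
|{\bf v}|<N\quad\mbox{on the closure of }D,
\label{sub}
\end{equation}
so that no part of the apparatus reaches the speed of light. Some such restriction is unavoidable, since a field extending beyond the light cylinder has no ground state in the rotating frame. The field outside $D$ is decoupled from the bodies and will play no role.

With $\pi=(\partial_t\phi-{\bf v}\cdot\nabla\phi)/N$, the energy and momentum densities on a slice of constant $t$ are
\begin{equation}
T^{00}=\frac12\left[\pi^2+(\nabla\phi)^2+V\phi^2\right],\qquad T^{0i}=-\pi\,\partial_i\phi.
\end{equation}
The Hamiltonian is $\int d^3x\,(NT^{00}-v_iT^{0i})$, which is positive by \eref{sub}. Its ground state energy is
\begin{equation}
{\cal E}=N_0H+{\bf g}\cdot{\bf K}-{\bf U}\cdot{\bf P}-\boldsymbol{\Omega}\cdot{\bf J}.
\label{euler}
\end{equation}
Here $H=\int\langle T^{00}\rangle$ is the energy of the field, ${\bf K}=\int{\bf x}\langle T^{00}\rangle$ is its first moment, and ${\bf P}$ and ${\bf J}$ are the momentum and angular momentum. All four are evaluated in the state of the moving apparatus. The Feynman--Hellmann theorem gives
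\begin{equation}
H=\frac{\partial{\cal E}}{\partial N_0},\qquad
{\bf K}=\frac{\partial{\cal E}}{\partial{\bf g}},\qquad
{\bf P}=-\frac{\partial{\cal E}}{\partial{\bf U}},\qquad
{\bf J}=-\frac{\partial{\cal E}}{\partial\boldsymbol{\Omega}}.
\label{FH}
\end{equation}
These quantities will be regulated in \sref{sec-energy}.

Let bars denote inertial laboratory coordinates, with azimuth $\varphi$. For circular motion, let ${\cal E}_{\rm rot}$ be the energy conjugate to $\partial_{\bar t}+\omega\partial_\varphi$. By the principle of virtual work, the radial force that the support must supply is
\begin{equation}
F=\left.\frac{\partial{\cal E}_{\rm rot}}{\partial r_0}\right|_\omega.
\label{virtual}
\end{equation}
For a point mass ${\cal E}_{\rm rot}=m/\gamma$, where $\gamma=(1-\omega^2r_0^2)^{-1/2}$, and $F=-\gamma m\omega^2r_0$. For an extended system one must also say which shape is held fixed during the displacement. Sections~\ref{sec-rot} and~\ref{sec-or} correspond to the two natural choices.

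\subsection{Rindler metric}

For uniform acceleration ${\bf v}=0$ and $N=1+{\bf g}\cdot{\bf x}$. Displacing the apparatus by ${\bf d}$ has the same effect as adding ${\bf g}\cdot{\bf d}$ to $N_0$. By \eref{FH} the support supplies the force ${\bf g}H$, as found in~\cite{Fall2,BCER}. The question of shape does not arise here, because the displacement produces no Lorentz contraction.

%-------------------------------------------
\section{Vacuum energy of a moving Casimir apparatus}
\label{sec-energy}

The mode equation in a stationary metric is quadratic in the frequency~\cite{Fursaev,SZ}. At imaginary frequency it is not self-adjoint, but it can still be inverted by the Lax--Milgram theorem, as in~\cite{Gerard}. We give the field a squared mass $s\ge0$, set $\phi=\rme^{\zeta t}h({\bf x})$ with $\zeta$ real, and write $\kappa^2=\zeta^2+s$. The wave operator is then the form
\begin{equation}
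\fl
Q(f,h)=\int d^3x\left[\frac1N(\zeta f^*+{\bf v}\cdot\nabla f^*)(\zeta h-{\bf v}\cdot\nabla h)+N\nabla f^*\cdot\nabla h+N(s+V)f^*h\right].
\end{equation}
It acts on functions that satisfy the Dirichlet conditions, are extended by zero outside $D$, and have finite norm
\begin{equation}
\|h\|^2=\int d^3x\left[|\nabla h|^2+(\kappa^2+V)|h|^2\right].
\end{equation}
We allow the velocity to be complex, ${\bf v}={\bf v}_1+\rmi{\bf v}_2$, with $N$ real and ${\bf v}_1$ obeying \eref{sub}. Then
\begin{equation}
\fl
{\rm Re}\,Q(h,h)=\int d^3x\left[\frac{|\zeta h-\rmi{\bf v}_2\cdot\nabla h|^2-|{\bf v}_1\cdot\nabla h|^2}{N}+N|\nabla h|^2+N(s+V)|h|^2\right].
\end{equation}
Since $|{\bf v}_1|<N$, this controls $|\nabla h|^2$, and the first term then controls $\zeta^2|h|^2$. Hence
\begin{equation}
{\rm Re}\,Q(h,h)\ge c\|h\|^2,\qquad |Q(f,h)|\le C\|f\|\,\|h\|.
\label{coercive}
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on the bounds for $N$, ${\bf v}$ and $N-|{\bf v}_1|$, but not on $\zeta$, $s$ or $V$. The inequalities survive small complex changes of all ten constants. We call the resulting set of parameters admissible.

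For admissible parameters $Q$ has an inverse $R$, holomorphic in them, and the Green's function is $G=RN$. With $\Lambda=(\kappa^2-\nabla^2)^{1/2}$ on all of space, \eref{coercive} implies
\begin{equation}
R=\Lambda^{-1}T\Lambda^{-1},\qquad \|T\|_{\rm op}\le C.
\label{factor}
\end{equation}
We shall use the norms $\|X\|_p=({\rm Tr}|X|^p)^{1/p}$ and H\"older's inequality for them. We also need the Kato--Seiler--Simon inequality $\|f({\bf x})g(-\rmi\nabla)\|_p\le(2\pi)^{-3/p}\|f\|_{L^p}\|g\|_{L^p}$, valid for $2\le p<\infty$~\cite[Theorem 4.1]{Simon}. It gives
\begin{equation}
\|f\Lambda^{-1}\|_6\le C\kappa^{-1/2}\|f\|_{L^6}.
\label{KSS}
\end{equation}
Taking for $f$ the indicator function of $D$, we find $\|G\|_3^3\le C|D|\kappa^{-3}$.

\subsection{Regulated energy}

Let us first restrict the field to a finite-dimensional space of functions. For real parameters it is then a set of stable oscillators with frequencies $\nu_n(s)$. The determinant of $Q$ is $\prod_n(\zeta^2+\nu_n^2)$, times a factor independent of $\zeta$ and $s$. We introduce Pauli--Villars fields with $s=jM^2$ and weights $c_j=(1,-3,3,-1)$ for $j=0,1,2,3$, so that
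\begin{equation}
{\cal E}=\frac12\sum_{j,n}c_j\nu_n(jM^2)=\frac1{4\pi}\int_{-\infty}^{\infty}d\zeta\sum_jc_j\ln\det Q\Big|_{s=jM^2}.
\end{equation}
The last sum is minus a third difference in $s$, and $\partial_s^3\ln\det Q=2\,{\rm Tr}\,G^3$. Therefore
\begin{equation}
{\cal E}=-\frac1{2\pi}\int_{-\infty}^{\infty}d\zeta\int_0^\infty ds\,p_M(s)\,{\rm Tr}\,G^3,
\label{E}
\end{equation}
where $p_M$ is the threefold convolution of the indicator function of $[0,M^2]$. It equals $s^2/2$ for $s\le M^2$, never exceeds $s^2/2$, and vanishes for $s\ge3M^2$.

As the finite-dimensional space is enlarged, \eref{coercive} makes $T$ converge strongly while remaining bounded. By \eref{KSS}, $G$ then converges in the norm $\|\cdot\|_3$. The bound $C|D|\kappa^{-3}$ is integrable in \eref{E}, locally uniformly in the parameters. Thus \eref{E} holds for the full field and is holomorphic on the admissible set. Derivatives converge along with the function, so \eref{euler} and \eref{FH} hold for the regulated quantities. Since $Q$ is unchanged when $\zeta$ and ${\bf v}$ are both reversed, ${\cal E}$ is even in ${\bf v}$.

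\subsection{Interaction energy}

We define the self-energies and the interaction energy by
\begin{equation}
\fl
{\cal E}_{a,b}={\cal E}[V_{a,b}]-{\cal E}[0],\qquad
{\cal E}_{\rm cas}={\cal E}[V_a+V_b]-{\cal E}[V_a]-{\cal E}[V_b]+{\cal E}[0].
\label{combination}
\end{equation}
Equations \eref{euler}--\eref{virtual} are linear, and so apply to each. For static obstacles the finiteness of the last combination was proved in~\cite{HSW}. For moving bodies we shall deduce it from a locality estimate, obtained with the exponential weights of Combes and Thomas~\cite{CT}.

Let $1_{\bf y}$ be the indicator function of the ball of radius $1/\kappa$ about ${\bf y}$, and put
\begin{equation}
\tau({\bf y})=\frac{3\kappa^3}{4\pi}{\rm Tr}\left(1_{\bf y}G^31_{\bf y}\right),
\qquad {\rm Tr}\,G^3=\int d^3y\,\tau({\bf y}).
\end{equation}
Let $w=\exp(-c_0\kappa|{\bf x}-{\bf y}|)$. The operator $w^{-j}Rw^j$ is the inverse of $Q(w^{-j}f,w^jh)$. For $0\le j\le9$ this form differs from $Q$ by at most $Cc_0\|f\|\|h\|$, because the weights cancel except where they are differentiated. For a small fixed $c_0$ it therefore obeys \eref{coercive}, and $w^{-j}Rw^j$ obeys \eref{factor}. (In an unbounded region the weight is first truncated at large distance.) From \eref{KSS} we have $\|w\Lambda^{-1}\|_6\le C/\kappa$, whence
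\begin{equation}
\fl
\|w^{-j}Gw^{j+3}\|_3=\|w\,(w^{-j-1}Rw^{j+1})\,w\cdot wN\|_3\le C\kappa^{-2},\qquad j=0,3,6.
\label{weighted}
\end{equation}
The product of these three operators is $G^3w^9$, and $w^{-9}1_{\bf y}$ is bounded. Hence $|\tau|\le C\kappa^{-3}$.

Now take a second admissible problem, denoted by primes. Suppose that within a distance $d$ of ${\bf y}$ it has the same potential and walls, and that there $N'$ and ${\bf v}'$ differ from $N$ and ${\bf v}$ by at most $\eta(1+\kappa|{\bf x}-{\bf y}|)$. For $d\ge2/\kappa$, choose a function $\chi$ equal to one within $d/2$ of ${\bf y}$ and zero beyond $d$, with $|\nabla\chi|\le\kappa$. The definitions of $R$ and $R'$ give
\begin{equation}
Y\equiv\chi G-G'\chi=R'ZRN+R'\chi(N-N'),
\end{equation}
where $Z$ is the form $Z(f,h)=Q'(f,\chi h)-Q(\chi f,h)$.

Every term of $Z$ contains either $\nabla\chi$ or a difference of coefficients. In $Z(w^{-j-1}f,w^{j+2}h)$ one power of $w$ is left over. It is at most $\rme^{-c_0\kappa d/2}$ where $\nabla\chi\ne0$, and it absorbs the growth of $1+\kappa|{\bf x}-{\bf y}|$. This form is thus bounded by $C(\rme^{-c\kappa d}+\eta)\|f\|'\|h\|$. We insert it between $w^{-j-1}R'w^{j+1}$ and $w^{-j-2}Rw^{j+2}$, and treat the second term of $Y$ as in \eref{weighted}, to obtain
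\begin{equation}
\|w^{-j}Yw^{j+3}\|_3\le C\kappa^{-2}\left(\rme^{-c\kappa d}+\eta\right).
\end{equation}
Finally, $\chi G^3-G'^3\chi=YG^2+G'YG+G'^2Y$ and $\chi1_{\bf y}=1_{\bf y}$. We arrive at the locality estimate
\begin{equation}
|\tau({\bf y})-\tau'({\bf y})|\le C\kappa^{-3}\left(\rme^{-c\kappa d}+\eta\right).
\label{local}
\end{equation}
For $d<2/\kappa$ it follows directly from $|\tau|,|\tau'|\le C\kappa^{-3}$.

The four terms of ${\cal E}_{\rm cas}$ can be grouped into pairs that differ only by body $a$, or into pairs that differ only by body $b$. If $d_a$ and $d_b$ are the distances from ${\bf y}$ to the bodies, \eref{local} with $\eta=0$ gives
\begin{equation}
|\tau_{\rm cas}({\bf y})|\le C\kappa^{-3}\exp\left[-c\kappa\max(d_a,d_b)\right].
\label{dominate}
\end{equation}
Since $\max(d_a,d_b)\ge a/2$, the integral of this over ${\bf y}$ is at most $C\kappa^{-3}(\ell+1/\kappa)^3\rme^{-c\kappa a}$. On functions of $\kappa$ the measure $s^2ds\,d\zeta$ is proportional to $\kappa^6d\kappa$. We may therefore let $M\to\infty$:
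\begin{equation}
{\cal E}_{\rm cas}=-\frac1{4\pi}\int_{-\infty}^\infty d\zeta\int_0^\infty s^2ds\int d^3y\,\tau_{\rm cas}({\bf y}).
\label{Ecas}
\end{equation}
Thus \emph{the interaction energy is finite, and holomorphic on the whole admissible set, for bodies of any shape and coupling.}

A distant wall has little effect on it. Suppose the wall is altered only beyond a distance $\ell_1$ from the bodies, where $\ell_1$ exceeds their overall size. At distance $d$ from the bodies, \eref{local} and \eref{dominate} together bound the change in $\tau_{\rm cas}$ by $C\kappa^{-3}\rme^{-c\kappa(d+\ell_1)}$. The change in ${\cal E}_{\rm cas}$ is then at most $C/\ell_1$.

\subsection{Parallel plates}

Let the bodies be finite semi-transparent plates,
\begin{equation}
V=\lambda_a\,\delta(z+a/2)+\lambda_b\,\delta(z-a/2),\qquad {\bf x}_\perp\in\Sigma.
\end{equation}
Here $\Sigma$ is an open region of area $A$ in the plane $z=0$, with piecewise smooth edge and with closure inside $D$. We let $a\to0$ with $\Sigma$, $D$, the motion, and the products $\lambda_{a,b}\,a\in(0,\infty]$ held fixed.

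In \eref{Ecas} we put $\zeta=\hat\zeta/a$, $s=\hat s/a^2$, $\kappa=\hat\kappa/a$ and ${\bf y}=({\bf y}_\perp,a\hat z)$. By \eref{dominate}, for $a\le\ell$ the integrand of $a^3{\cal E}_{\rm cas}$ is bounded by
\begin{equation}
C\hat s^2\hat\kappa^{-3}\exp\left[-c\hat\kappa\left(1+|\hat z|+{\rm dist}({\bf y}_\perp,\Sigma)/\ell\right)\right],
\label{scaled}
\end{equation}
which is integrable and independent of $a$. The limit may therefore be taken at each point. Outside the closure of $\Sigma$ it is zero, by \eref{dominate}. Inside $\Sigma$ we compare with infinite plates in unbounded space, with $N$ and ${\bf v}$ frozen at their values at $({\bf y}_\perp,0)$. In \eref{local} we then have $\kappa d\to\infty$ and $\eta={\cal O}(a)$, so the two integrands have the same limit.

It remains to solve the frozen problem for real $N$ and ${\bf v}$. We Fourier transform along the plates and write
\begin{equation}
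u=\frac{v_z}{N},\qquad \Gamma=\frac1{1-u^2},\qquad
\zeta'=\frac{\zeta-\rmi{\bf v}_\perp\cdot{\bf k}}{N}.
\end{equation}
The reduced Green's function is the inverse of $(\zeta'-u\partial_z)^2-\partial_z^2+k^2+s+V$. For $V=0$ it is
\begin{equation}
\fl
g_0(z,z')=\frac{\Gamma}{2q}\,\rme^{-q|z-z'|-\Gamma u\zeta'(z-z')},\qquad
q^2=\Gamma^2\zeta'^2+\Gamma(k^2+s).
\end{equation}
The plates multiply the determinant by $\det[\delta_{ij}+\lambda_ig_0(z_i,z_j)]$, where $i,j\in\{a,b\}$. The exponent odd in $z-z'$ cancels in this $2\times2$ determinant. Dividing out the single-plate factors and integrating over $s$, we find the energy per unit area
\begin{equation}
\fl
\frac1{4\pi}\int d\zeta\int\frac{d^2k}{(2\pi)^2}\ln\left(1-\rho_a\rho_b\rme^{-2qa}\right)\Big|_{s=0},
\qquad \rho_{a,b}=\frac{\Gamma\lambda_{a,b}}{\Gamma\lambda_{a,b}+2q}.
\end{equation}
Condition \eref{sub} says that $\Gamma v_\perp^2<N^2$. Hence ${\rm Re}\,q^2>0$ throughout the strip between the real $\zeta$ axis and its translate by $\rmi{\bf v}_\perp\cdot{\bf k}$. The logarithm is analytic there, and the contour may be shifted to make $\zeta'$ real. The variables $(\Gamma\zeta',\Gamma^{1/2}{\bf k})$ then reduce the integral to the static one, with Jacobian $N/\Gamma^2$. We conclude that
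\begin{equation}
\fl
{\cal E}_{\rm cas}=\int_\Sigma d^2x_\perp\,N\,\varepsilon\!\left(\frac{v_z}{N}\right)+o(a^{-3}),\qquad
\varepsilon(u)=(1-u^2)^2\,\sigma\!\left(\frac{\lambda_a}{1-u^2},\frac{\lambda_b}{1-u^2}\right),
\label{plates}
\end{equation}
where
\begin{equation}
\fl
\sigma(\lambda_a,\lambda_b)=\frac1{4\pi^2}\int_0^\infty q^2dq\,
\ln\left[1-\frac{\lambda_a}{\lambda_a+2q}\,\frac{\lambda_b}{\lambda_b+2q}\,\rme^{-2qa}\right]
\label{sigma}
\end{equation}
is the Casimir energy per unit area of plates at rest. For Dirichlet plates $\sigma=-\pi^2/1440a^3$ and $\varepsilon=\sigma(1-u^2)^2$.

Equation \eref{plates} is a relativistic form of the proximity force approximation (reviewed in~\cite{FLM}), and it does not involve the enclosure. The bound \eref{scaled} holds for complex admissible parameters as well. By Vitali's theorem, \emph{\eref{plates} may therefore be differentiated any number of times with respect to the ten constants.} All formulas for plates below refer to this leading order in $a$, and $E=A\sigma$.

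%-------------------------------------------
\section{Rotating Casimir apparatus}
\label{sec-rot}

\subsection{Centripetal force on the field}

The rotating coordinates of Fall III are \eref{metric} with
\begin{equation}
N=1,\qquad {\bf v}=\boldsymbol{\omega}\times({\bf r}_0+{\bf x}).
\end{equation}
Here $t=\bar t$, so ${\cal E}_{\rm rot}={\cal E}$ and ${\bf P}$ is the momentum of the field in the laboratory. This vector turns with the apparatus. The force on the field, defined in Fall III as the rate of change of its momentum, is therefore
\begin{equation}
{\bf F}_{\rm field}=\boldsymbol{\omega}\times{\bf P}=-\boldsymbol{\omega}\times\frac{\partial{\cal E}}{\partial{\bf U}}.
\label{F-field}
\end{equation}
Since ${\bf U}=\boldsymbol{\omega}\times{\bf r}_0$, this equals $\partial{\cal E}/\partial{\bf r}_0$. It is the force \eref{virtual} with the \emph{laboratory} shape held fixed.

Equations \eref{Ecas} and \eref{F-field} give the force for any shape and speed. If $r_{\max}$ is the greatest distance of $D$ from the axis, every complex $\omega$ with $|{\rm Re}\,\omega|\,r_{\max}<1$ is admissible. Hence \emph{the power series of the energy and the force in $\omega$ converge until the apparatus touches the light cylinder.}

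\subsection{Parallel plates}

We adopt the geometry of Fall III, with $\boldsymbol{\omega}=\omega\hat{\bf x}$ and ${\bf r}_0=r_0(\hat{\bf y}\sin\alpha+\hat{\bf z}\cos\alpha)$, so that the plates make an angle $\alpha$ with the tangent to the orbit. Their normal velocity is $u=\omega(y+r_0\sin\alpha)$. From \eref{FH} and \eref{plates}, ${\bf P}=-\hat{\bf z}\int_\Sigma\varepsilon'(u)$. For rectangular plates with $|y|<L/2$ this gives
\begin{equation}
\fl
{\bf F}_{\rm field}=\hat{\bf y}\,\frac AL\left[\varepsilon(u_+)-\varepsilon(u_-)\right],\qquad
u_\pm=\omega\left(r_0\sin\alpha\pm\frac L2\right),
\label{F-plates}
\end{equation}
at all speeds and couplings. For Dirichlet plates it reads
\begin{equation}
\fl
{\bf F}_{\rm field}=-4E\,\omega^2r_0\sin\alpha\left(1-\omega^2r_0^2\sin^2\alpha-\frac{\omega^2L^2}4\right)\hat{\bf y}.
\end{equation}
For general couplings the term of lowest order in $\omega$ is
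\begin{equation}
\fl
{\bf F}_{\rm field}=-\mu E\,\omega^2r_0\sin\alpha\;\hat{\bf y},\qquad
\mu=-\frac{\varepsilon''(0)}{\sigma}=4-\frac{2{\cal D}\sigma}{\sigma},
\label{mu}
\end{equation}
where ${\cal D}=\lambda_a\partial/\partial\lambda_a+\lambda_b\partial/\partial\lambda_b$. To bound $\mu$, write the logarithm in \eref{sigma} as $\ln(1-X)$, with $X=\rho_a\rho_b\rme^{-2qa}$ at $\Gamma=1$. Since $\rho_a+\rho_b\ge2X$,
\begin{equation}
\fl
0\le-{\cal D}\ln(1-X)=\frac{X(2-\rho_a-\rho_b)}{1-X}\le2X<-2\ln(1-X).
\end{equation}
Thus $0<\mu\le4$. The upper value belongs to Dirichlet plates, and $\mu\to0$ at weak coupling, where $\sigma\sim-\lambda_a\lambda_b/32\pi^2a$.

The force on the field is parallel to the plates, and it vanishes when they are tangent to the orbit. This disagrees with the value $-E\omega^2{\bf r}_0$ of Fall III. In terms of the components $t^{\mu\nu}$ in the rotating coordinates, the laboratory momentum density is $t^{00}v^i+t^{0i}$. Fall III retains only the first term, because $t^{0i}$ vanishes at $\omega=0$. But $t^{0i}$ is of first order in $\omega r_0$, exactly as $t^{00}v^i$ is. For $\alpha=0$ the cancellation is easy to see: plates sliding in their own planes leave the potential unchanged, and so impart no momentum to the vacuum.

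%-------------------------------------------
\section{Orientation independence of the force on a rigid apparatus}
\label{sec-or}

The field is not the whole apparatus. The frame that resists the Casimir attraction is under stress, and a moving stressed body carries additional momentum~\cite{Laue,JR}. To include it we take the apparatus to be rigid, meaning that $D$ and $V$ are fixed in the accelerated, rotating rest frame of a reference point~\cite{NZ}. The frame is then an ideal constraint, which does no work in displacements that preserve this \emph{rest} shape. With that shape and its orientation held fixed, \eref{virtual} is the entire radial force that the support, acting at the reference point, supplies on account of the vacuum energy.

\subsection{Centripetal force}

Let the reference point move with speed $\beta=\omega r_0$, and let $x_r,x_\varphi,x_\omega$ be rest frame coordinates along the radius, the velocity and the axis. They are defined by
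\begin{equation}
\bar t=\gamma(t+\beta x_\varphi),\qquad
\bar{\bf x}=(r_0+x_r)\,\hat{\bf r}+\gamma x_\varphi\,\hat{\boldsymbol{\varphi}}+x_\omega\,\hat{\boldsymbol{\omega}},
\end{equation}
with the unit vectors taken at azimuth $\gamma\omega t$. Substituting in the Minkowski metric, and setting $\Omega=\gamma^2\omega$, we find
\begin{equation}
\fl
ds^2=-(1-\beta\Omega x_r)^2dt^2+(dx_r-\Omega x_\varphi dt)^2+(dx_\varphi+\Omega x_rdt)^2+dx_\omega^2.
\end{equation}
This is \eref{metric} with $N_0=1$, ${\bf U}=0$, ${\bf g}=-\beta\Omega\,\hat{\bf r}$ and $\boldsymbol{\Omega}=\Omega\,\hat{\boldsymbol{\omega}}$. Since $\partial_t=\gamma(\partial_{\bar t}+\omega\partial_\varphi)$, we have ${\cal E}_{\rm rot}={\cal E}/\gamma$. The radius enters only through $\gamma$, $g_r$ and $\Omega$, whose derivatives are
\begin{equation}
\fl
\frac{\partial\gamma^{-1}}{\partial r_0}=-\gamma\omega^2r_0,\qquad
\frac{\partial g_r}{\partial r_0}=-\gamma^2\omega^2(1+2\gamma^2\beta^2),\qquad
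\frac{\partial\Omega}{\partial r_0}=2\gamma^4\omega^2\beta.
\end{equation}
Equations \eref{FH} and \eref{virtual} then give
\begin{equation}
F=-\gamma\omega^2\left[r_0{\cal E}+(1+2\gamma^2\beta^2)K_r+2\gamma^2\beta J_\omega\right].
\end{equation}
By \eref{euler}, $r_0{\cal E}=r_0H-\gamma^2\beta^2K_r-\gamma^2\beta J_\omega$, and so
\begin{equation}
F=-\gamma\omega^2\left[r_0H+\gamma^2\left(K_r+\beta J_\omega\right)\right].
\label{F-exact}
\end{equation}
\emph{This law is exact for every shape, coupling, orientation and speed allowed by \eref{sub}.} The quantities in it are the rest frame derivatives \eref{FH} of \eref{Ecas}, or of \eref{E} for the regulated self-energies.

To see its content we expand in $\delta=\Omega\ell$. Turning the apparatus is equivalent to turning ${\bf g}$ and $\boldsymbol{\Omega}$. For $\delta\le1/4$ these vectors lie in a compact admissible set, whatever the speed and orientation, and Taylor's theorem holds uniformly. Terms odd in $\Omega$ are absent, so
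\begin{equation}
{\cal E}=E^{(0)}+g_rK^{(0)}_r-\frac12Bg_r^2-\frac12I\Omega^2+{\cal O}(\delta^3).
\end{equation}
Here $E^{(0)}$ and ${\bf K}^{(0)}$ belong to the apparatus at rest, while $B$ and $I$ depend on its orientation but not on its speed. The terms of zeroth and first order give
\begin{equation}
F\simeq-\gamma\omega^2\left(r_0E^{(0)}+\gamma^2K_r^{(0)}\right),
\end{equation}
whose limit for small $\beta$ is the radial force stated in Fall III.

For $E^{(0)}\ne0$ we may put the reference point at the center of inertia, so that ${\bf K}^{(0)}=0$. Then, with corrections of the next order in $\delta$,
\[
\fl
K_r=B\beta\Omega,\qquad J_\omega=I\Omega,\qquad H=E^{(0)}+\frac12(B\beta^2+I)\Omega^2.
\]
Using $\gamma^2/r_0=\Omega/\beta$ in \eref{F-exact}, we obtain
\begin{equation}
\fl
F=-\gamma\omega^2r_0\left\{E^{(0)}+\Omega^2\left[\frac32I+\left(1+\frac{\beta^2}2\right)B\right]+{\cal O}\!\left(\frac{\delta^3}{\beta}\right)\right\}.
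\label{F-main}
\end{equation}
The constant in the remainder depends only on the apparatus. Note that $\delta/\beta=\gamma^2\ell/r_0$. Thus, for $\gamma^2\ell\le r_0/4$, \emph{the force is that on a point mass $E^{(0)}$, for any shape, orientation and speed, with relative error ${\cal O}(\Omega^2\ell^2)$.}

A bare mass $m$ fixed in the apparatus adds $m\sqrt{N^2-v^2}$ to ${\cal E}$. This is analytic and obeys \eref{euler} and \eref{FH}, so the same argument applies. Including bare masses and self-energies, the coefficient of $-\gamma\omega^2r_0$ in \eref{F-main} begins with
\begin{equation}
\fl
E^{(0)}=(m_a+E_a^{(0)})+(m_b+E_b^{(0)})+E^{(0)}_{\rm cas}=M_a+M_b+E^{(0)}_{\rm cas}.
\end{equation}
The mass renormalization of Fall II therefore persists at relativistic speeds. For the self-energies this statement is made at fixed regulator, and we do not claim that their contributions to $B$, $I$ and the remainder stay finite as $M\to\infty$. The interaction part needs no regulator.

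\subsection{Parallel plates}

Take square plates of side $L$ and unit normal ${\bf n}$, centered on the reference point. In \eref{plates} we now have $N=1+{\bf g}\cdot{\bf x}$ and $u={\bf n}\cdot(\boldsymbol{\Omega}\times{\bf x})/N$. Expanding to second order and using \eref{mu}, we find $B=0$ and
\begin{equation}
I=\mu\sigma\int_\Sigma d^2x_\perp\left[{\bf n}\cdot(\hat{\boldsymbol{\omega}}\times{\bf x})\right]^2=\frac{\mu}{12}EL^2\sin^2\theta,
\end{equation}
where $\theta$ is the angle between ${\bf n}$ and the axis of rotation. A uniform sheet of mass $E$ would instead have $I=EL^2(1+\cos^2\theta)/12$. The force on the Casimir energy is
\begin{equation}
F=-\gamma\omega^2r_0E\left[1+\frac\mu8\,\Omega^2L^2\sin^2\theta+\cdots\right].
\end{equation}
Because $\mu>0$, orientation independence fails at this order for every coupling. The order of the error stated below \eref{F-main} therefore cannot be improved.

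Two orientations give simple results to all orders. If ${\bf n}$ is along the axis, then $u=0$ and $F=-\gamma\omega^2r_0E$. If ${\bf n}$ is radial and one side is parallel to the axis, as in the first configuration of Fall III, then $N=1$ on $\Sigma$, $K_r=0$, and \eref{F-exact} becomes $F=-\gamma\omega^2r_0({\cal E}-2\Omega\,\partial{\cal E}/\partial\Omega)$. For Dirichlet plates ${\cal E}=E(1-\Omega^2L^2/6+\Omega^4L^4/80)$, and
\begin{equation}
F=-\gamma\omega^2r_0E\left[1+\frac12\Omega^2L^2-\frac7{80}\Omega^4L^4\right].
\end{equation}
In the latter orientation the force on the field alone is zero by \eref{F-plates}, so the inertia of the Casimir energy is carried by the stresses in the frame.

We close with the limits of these results. No body stays perfectly rigid while its rate of rotation is changed, so the terms of second and higher order in $\delta$ refer to the definition of rigidity adopted above. We have treated only a scalar field. A rotating apparatus without an enclosure can also radiate, and the resulting drag lies outside this calculation.

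%-------------------------------------------
\end{document}
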